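# A short proof of Nguyen's theorem on Lyapunov exponents of large random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved deviation bounds for the first, second and last Lyapunov exponents of a finite product of large iid subgaussian matrices, which may be discrete and singular. We give a short proof that assumes only textbook inequalities. One potential function, built from the norm and an order statistic, treats any fixed number of top exponents with no arithmetic structure. For the last exponent, a Cauchy–Schwarz recursion replaces the isotropic local law. We also determine the correct range of the bound for the second exponent.

## 1. Introduction

Let $\xi$ be a real random variable with mean $0$, variance $1$ and $\mathbb P(|\xi|\ge s)\le 2e^{-s^2/K}$ for all $s\ge0$. Let $X$ be an $n\times n$ matrix of independent copies of $\xi$, and put $A=X/\sqrt n$. For independent copies $A_i=X_i/\sqrt n$, set
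$$B_N=A_N\cdots A_1,\qquad \lambda_j=\tfrac1N\log\sigma_j(B_N)\in[-\infty,\infty),$$
where $\sigma_1\ge\dots\ge\sigma_n$ are the singular values. Write $f(t)=\min(t^2,t)$.

**Theorem 1.** Fix an integer $k\ge1$ and reals $a>k(k+1)/4$ and $\varepsilon>0$. For all $n\ge k$, $N\ge1$ and $t\ge a/n$,
$$\mathbb P(|\lambda_1+\dots+\lambda_k|\ge t)\le(1+2/\varepsilon)^n\left[e^{-cf(t)Nn}+Nn^{-cn}\right].$$
Here $c>0$ depends only on $K$, $k$, $a$ and $\max(\varepsilon,1)$.

**Theorem 2.** There is $C=C(K)$ such that, for all $n,N\ge1$ and $s\ge0$,
$$\mathbb P\left(\lambda_n\le-\tfrac12\log n-s\right)\le n^2(Ce^{-s/2})^N+CNe^{-n^{1/4}/2}.$$

These give the three parts of the main theorem of Nguyen [N]. We refer throughout to its arXiv version.

- **Part (1)** is Theorem 1 with $k=1$ and $a=1$. Nguyen's event has $t+\varepsilon/N$ in place of $t$, so it is smaller.
- **Part (2)** is the case $k=2$, since $\sigma_1(B)\sigma_2(B)=\sup_{\|x\|=\|y\|=1}\|Bx\wedge By\|$. It is printed with the range $t\ge1/n$, but the argument in [N] bounds deviations of size $2t+O(1/n)$, and so concerns $t\ge a/n$ for an unspecified constant $a$. This correction is necessary. Section 5 shows that the statement is false for every $0<a\le3/2$, even for Gaussian entries. Theorem 1 proves it for every $a>3/2$.
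- **Part (3)** states that $\mathbb P(\lambda_n\le-(\frac12+\varepsilon)\log n)\le C^ne^{-N/2}+Nn^{-\omega(1)}$. It follows from Theorem 2 with $s=\varepsilon\log n$, since $Cn^{-\varepsilon/2}\le e^{-1/2}$ for large $n$.

### Previous work

For Gaussian entries, Newman [Ne] computed the limiting exponents, and Kargin [K] and Hanin–Paouris [HP] proved deviation bounds. Hanin and Jiang [HJ] treat entries with bounded density. These results do not cover discrete entries. The only earlier proof of Nguyen's theorem that I know is his own.

For part (1), that proof shows that vectors with very large least common denominator form a set that is stable under the dynamics, and constructs a net inside this set. Part (2) requires a second, longer development for pairs of vectors, with separate estimates for their angles. Part (3) quotes isotropic delocalization of singular vectors [BEKYY], an estimate on small singular values [NV], and the least singular value theorem [RV1].

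### What is new

1. Parts (1) and (2) follow together from Lemmas 3 and 4. These use no least common denominator and no stable set. They also give the extension to every fixed $k$ suggested in [N].
2. In part (3), a fourth-moment computation (Lemma 5) removes the need for [BEKYY] and [NV]. It also improves the loss $\varepsilon\log n$ to a constant.

Some invertibility estimate is unavoidable in part (3): taking $N$ to be a large multiple of $n$ there shows that $X$ is singular with probability $n^{-\omega(1)}$. We use two standard lemmas of Rudelson and Vershynin, which underlie the theorem quoted in [N]. They are proved in full in the Appendix, the only place where arithmetic appears.

## 2. Textbook facts

Let $r$ denote a random vector distributed as a row of $X$, and let $\mu=\mathbb E\xi^4\ge1$. Positive constants $c,C$ may change from line to line. They depend only on $K$, and in Section 3 also on $k$ and $a$. All lemmas assume that $n$ is large in terms of these parameters.

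In (F1)–(F4), $u$ and $v$ are fixed unit vectors. For (F1) and (F2), see [V, Chapters 2 and 4].

**(F1) Subgaussian bounds.** We have $\mathbb P(|\langle r,u\rangle|\ge s)\le2e^{-cs^2}$ and $\mathbb P(\|A\|>C)\le e^{-n}$. If $\mathbb P(|Z|\ge s)\le Ce^{-cns^2}$ for all $s\ge 0$, then $\mathbb Ee^{pZ}\le\exp(p\,\mathbb EZ+C'p^2/n)$ for all $p$.

**(F2) Bernstein's inequality.** We have
$$\mathbb P(|\langle Au,Av\rangle-\langle u,v\rangle|\ge s)\le2e^{-cnf(s)},$$
and $\mathbb Ee^{p(\|Au\|^2-1)}\le e^{Cp^2/n}$ for $0\le p\le cn$.

**(F3) Anti-concentration.** By Paley–Zygmund, $\mathbb P(|\langle r,u\rangle|>\frac12)\ge q$ for a constant $q>0$. Similarly, if $\xi'$ is an independent copy of $\xi$, then $\mathbb P(1\le|\xi-\xi'|\le b_0)\ge c$ for a constant $b_0$. The Kolmogorov–Rogozin inequality [Ro] therefore gives the following: if $x$ has $\ell$ coordinates of modulus at least $\alpha>0$, then
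$$\mathbb P(|\langle r,x\rangle|\le b)\le\frac{Cb}{\alpha\sqrt\ell}\qquad(b\ge\alpha).$$

**(F4) Fourth moments.** Expanding the product gives
$$\mathbb E\langle r,u\rangle^2\langle r,v\rangle^2=1+2\langle u,v\rangle^2+(\mu-3)\sum_iu_i^2v_i^2 .$$

## 3. The top exponents

A volume is a product of distances from the origin to affine subspaces. We therefore follow the images of one affine subspace $L$ of dimension less than $k$. For Nguyen's theorem, $L$ is a point or a line.

Bernstein's inequality describes each step accurately, but it fails with probability $e^{-cn}$, and we need $n^{-cn}$. An order statistic will limit the damage on the exceptional steps.

### 3.1. An order statistic

Let $\ell=\lceil\theta n\rceil$, where $\theta\le1/(4k)$ is a small positive constant. Let $m(x)$ be $\sqrt\ell$ times the $\ell$-th largest of $|x_1|,\dots,|x_n|$. Put
$$m(L)=\inf_{x\in L}m(x),\qquad d(L)=\min_{x\in L}\|x\|.$$
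Clearly $m(L)\le d(L)$.

**Lemma 3.** If $\theta$ is small enough, every affine subspace $L$ of dimension less than $k$ satisfies

(a) $\mathbb P\big(m(AL)<\frac12\sqrt\theta\,d(L)\big)\le e^{-cn}$;

(b) $\mathbb P\big(m(AL)<\delta\, m(L)\big)\le(C\delta)^{n/2}$ for all $\delta\ge n^{-1/2}$.

*Proof.* Suppose that $b>0$ and that $\mathbb P(|\langle r,x\rangle|\le b)\le\rho\le1$ for every $x\in L$. We claim that
$$\mathbb P\left(m(AL)<b\sqrt{\ell/n}\right)\le(2n)^k\binom n\ell\rho^{\,n-\ell-k}.\tag{3.1}$$

Let $r_i$ be the rows of $X$. On the event in (3.1), there is a set $I$ of $n-\ell$ indices for which the polyhedron
$$\{x\in L:\ |\langle r_i,x\rangle|\le b\text{ for }i\in I\}$$
is nonempty. It then contains a nonempty affine subspace of the form
$$\{x\in L:\ \langle r_j,x\rangle=s_jb\text{ for }j\in J\},\qquad |J|<k,\quad s_j=\pm1.$$
Indeed, if the polyhedron is not all of $L$, then some constraint that is nonconstant on $L$ is tight at one of its points. Intersect $L$ with that hyperplane and repeat. The dimension drops each time.

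There are at most $(2n)^k\binom n\ell$ choices of $I$, $J$ and the signs. Fix one and condition on the rows in $J$. This determines the subspace, and hence its point $x$ nearest the origin. The rows in $I\setminus J$ satisfy $|\langle r_i,x\rangle|\le b$ independently, each with probability at most $\rho$. This proves (3.1).

For (a), assume $d(L)>0$. By (F3) we may take $b=d(L)/2$ and $\rho=1-q$. Choose $\theta$ so small that $\binom n\ell\le(1-q)^{-n/4}$, and note that $n-\ell-k\ge n/2$.

For (b), assume $m(L)>0$. Every $x\in L$ has $\ell$ coordinates of modulus at least $\alpha=m(L)/\sqrt\ell$. By (F3) we may take $b=\delta\sqrt n\,\alpha$ and $\rho=\min(1,C\delta)$. ∎

### 3.2. The potential

Choose $\tau>0$ such that $a':=\sum_{j=1}^k(j/2+\tau)<a$, and define $\eta>0$ by $k\mu\eta^2=\tau/2$. Call $L$ *regular* if $m(L)\ge\frac14\sqrt\theta\,d(L)$ and its point $z$ nearest the origin satisfies $\|z\|_\infty\le\eta\, d(L)$. Define
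$$\Phi(L)=\begin{cases}d(L)&\text{if $L$ is regular},\\ m(L)/2&\text{otherwise}.\end{cases}$$
Then $\Phi\le d$ and $m/2\le\Phi\le4m/\sqrt\theta$.

**Lemma 4.** Suppose that $\dim L<j\le k$ and $\Phi(L)>0$. Put
$$Y=\log\frac{\Phi(L)}{\Phi(AL)}\in(-\infty,\infty],\qquad W=\min\left(Y,\tfrac12\log n\right).$$
Then $\mathbb P(W\ne Y)\le n^{-n/5}$, and
$$\mathbb Ee^{pW}\le\exp\left(\frac{(j/2+\tau)p+Cp^2}{n}\right)\qquad(0\le p\le cn).$$

*Proof.* Since $\Phi$ is comparable to $m$, Lemma 3(b) gives $\mathbb P(Y>y)\le(Ce^{-y})^{n/2}$ for $y\le\frac12\log n$. This proves the first assertion, and also
$$\mathbb P(W>y)\le(Ce^{-y})^{n/2}\quad\text{for all }y.\tag{3.2}$$

*The typical step.* Write $L=d(L)u_h+\operatorname{span}(u_1,\dots,u_{h-1})$, where $h\le j$ and $u_1,\dots,u_h$ are orthonormal. Let $\mathrm{Id}+S$ be the Gram matrix of $Au_1,\dots,Au_h$. Let $G$ be the event that
$$\|S\|\le\tfrac12,\qquad\max_i\|Au_i\|_\infty\le\frac\eta{2k},\qquad m(AL)\ge\tfrac12\sqrt\theta\,d(L).$$
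By (F2), (F1) and Lemma 3(a), $\mathbb P(G^c)\le e^{-cn}$.

Let $S'$ be the upper left $(h-1)\times(h-1)$ block of $S$, and let $w=(S_{ih})_{i<h}$. On $G$, the point of $AL$ nearest the origin is
$$d(L)\Big(Au_h-\sum_{i<h}\beta_iAu_i\Big),\qquad\beta=(\mathrm{Id}+S')^{-1}w,\quad\|\beta\|\le1,$$
and $R=d(AL)/d(L)$ satisfies
$$R^2=1+S_{hh}-w^{\mathsf T}(\mathrm{Id}+S')^{-1}w\in[\tfrac12,\tfrac32].\tag{3.3}$$
The nearest point has sup norm at most $\eta\,d(L)/2$, and $\frac12\le R\le2$. So on $G$ the subspace $AL$ is regular and $\Phi(AL)=R\,d(L)$.

If $L$ is regular, put $Z=-\log R$ on $G$ and $Z=0$ off $G$. If $L$ is not regular, put $Z=0$, and note that $\Phi(L)\le d(L)/2\le\Phi(AL)$ on $G$. In both cases $W\le Z$ on $G$.

We claim that
$$\mathbb EZ\le\frac{j/2+\tau/2}n+O(n^{-3/2}).\tag{3.4}$$
Only regular $L$ needs checking. By (3.3), on $G$,
$$Z=-\tfrac12S_{hh}+\tfrac14S_{hh}^2+\tfrac12\sum_{i<h}S_{ih}^2+O(\|S\|^3).$$
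By (F2), $\mathbb E\|S\|^4=O(n^{-2})$. So the remainder contributes $O(n^{-3/2})$, and by Cauchy–Schwarz, dropping the restriction to $G$ in the other terms costs $O(e^{-cn})$. We have $\mathbb ES_{hh}=0$. Since $\|u_h\|_\infty\le\eta$ and $|\mu-3|\le2\mu$, (F4) gives
$$n\,\mathbb ES_{hh}^2\le2+2\mu\eta^2,\qquad n\,\mathbb ES_{ih}^2\le1+2\mu\eta^2\quad(i<h).$$
Summing proves (3.4).

Also $|Z|\le C\|S\|\mathbf 1_{\{\|S\|\le1/2\}}$, so (F2) gives $\mathbb P(|Z|\ge s)\le Ce^{-cns^2}$ for all $s\ge0$. By (F1) and (3.4),
$$\mathbb Ee^{pZ}\le\exp\left(\frac{(j/2+3\tau/4)p+Cp^2}n\right)\qquad(p\ge0).\tag{3.5}$$

*The exceptional step.* Pointwise, $e^{pW}\le e^{pZ}+(e^{pW}-1)\mathbf 1_{G^c}$. By (3.2),
$$\mathbb E\big[(e^{pW}-1)\mathbf 1_{G^c}\big]\le\int_0^\infty pe^{py}\min\left\{e^{-cn},(Ce^{-y})^{n/2}\right\}dy.$$
The minimum is at most $e^{-c_1n(1+y)}$ for some constant $c_1>0$. For $p\le c_1n/2$, the integral is therefore at most $pe^{-c_1n}\le p\tau/(4n)$. Add this to (3.5), using $e^x+y\le e^{x+y}$ for $x,y\ge0$. ∎

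### 3.3. Proof of Theorem 1

*Lower tail.* Let $v_1,\dots,v_k$ be the normalized indicator vectors of disjoint sets of size $\ell$. Put $L_j=v_j+\operatorname{span}(v_1,\dots,v_{j-1})$. Then $m(L_j)=d(L_j)=1$, and $L_j$ is regular for large $n$, so $\Phi(L_j)=1$. Moreover,
$$\prod_{j\le k}\sigma_j(B_N)\ge\|B_Nv_1\wedge\dots\wedge B_Nv_k\|=\prod_{j\le k}d(B_NL_j)\ge\prod_{j\le k}\Phi(B_NL_j).\tag{3.6}$$

Fix $j$. Let $Y_i,W_i$ be the variables of Lemma 4 for the subspace $B_{i-1}L_j$ and the matrix $A_i$, where $B_0=\mathrm{Id}$. Set both to $0$ if $\Phi(B_{i-1}L_j)=0$. Outside an event of probability at most $Nn^{-n/5}$, we have $W_i=Y_i$ for all $i\le N$. In that case the potential never vanishes, and $\log\Phi(B_NL_j)=-\sum_iW_i$.

By Lemma 4, successive conditioning and Markov's inequality, for $s>0$,
$$\mathbb P\left(\frac1N\sum_iW_i\ge\frac{j/2+\tau}n+s\right)\le e^{-N(ps-Cp^2/n)}\le e^{-cf(s)Nn}.$$
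Here we chose $p$ to be a small constant multiple of $n\min(s,1)$. Take $s=(1-a'/a)t/k$, so that $a'/n+ks\le t$. A union bound over $j$ and (3.6) give
$$\mathbb P(\lambda_1+\dots+\lambda_k\le-t)\le k\left[e^{-cf(t)Nn}+Nn^{-n/5}\right].$$

*Upper tail.* This is the usual moment and net argument. Since $z^p\le e^{p(z-1)}$ for $z\ge0$, (F2) and successive conditioning give $\mathbb E\|B_Nu\|^{2p}\le e^{CNp^2/n}$ for unit $u$ and $0<p\le cn$. The sphere has a $\frac12$-net of size at most $5^n$, and $\|B_N\|$ is at most twice the maximum of $\|B_Nu\|$ over this net. With $p$ a small multiple of $n\min(t,1)$,
$$\mathbb P(\lambda_1+\dots+\lambda_k\ge t)\le\mathbb P(\lambda_1\ge t/k)\le5^n4^pe^{-2pNt/k+CNp^2/n}\le20^ne^{-cf(t)Nn}.$$

*The prefactor.* We have shown that, for $n\ge n_0(K,k,a)$, the probability $P$ in Theorem 1 satisfies
$$P\le21^n\left[e^{-cf(t)Nn}+Nn^{-n/5}\right].$$
Choose $\zeta\in(0,1)$ with $21^\zeta=1+2/\max(\varepsilon,1)$. The inequalities $P\le P^\zeta$ and $(x+y)^\zeta\le x^\zeta+y^\zeta$ give the theorem for $n\ge n_0$. Finally, decrease $c$ so that $n_0^c\le21^\zeta$. For $n<n_0$ the asserted bound is then at least $1$. ∎

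## 4. The last exponent

As in [N], the task is to bound $\|X^{-1}v\|$ for a fixed unit vector $v$. The least singular value alone gives order $\sqrt n$, and we need order $1$. The next lemma gains this factor.

**Lemma 5.** Let $r_1,\dots,r_{n-1}$ be independent copies of $r$. There is a unit vector $\nu=\nu(r_1,\dots,r_{n-1})$, orthogonal to all of them, such that every fixed unit vector $v$ satisfies
$$\mathbb E\langle\nu,v\rangle^2\le\frac{\mu+2}n .$$

*Proof.* Put $H_0=\{0\}$ and $H_i=H_{i-1}+\mathbb Rr_i$. If $r_i\in H_{i-1}$, adjoin instead the first standard basis vector outside $H_{i-1}$. Thus $\dim H_i=i$. Let $\nu$ be a unit normal to $H_{n-1}$.

Condition on $r_1,\dots,r_{i-1}$. Let $P$ be the orthogonal projection onto $H_{i-1}^\perp$, which has rank $h=n-i+1$. If $Pv=0$, then $v$ lies in all later subspaces. Otherwise put $u=Pv/\|Pv\|$. By Pythagoras,
$$\operatorname{dist}(v,H_i)^2\le(1-Q)\operatorname{dist}(v,H_{i-1})^2,\qquad Q=\frac{\langle r_i,u\rangle^2}{\|Pr_i\|^2},$$
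with the convention $0/0=0$. Summing (F4) over an orthonormal basis of the range of $P$ gives
$$\mathbb E\big[\langle r_i,u\rangle^2\|Pr_i\|^2\big]=h+2+(\mu-3)\sum_ju_j^2P_{jj}\le h+\mu+1.$$
By Cauchy–Schwarz,
$$1=\big(\mathbb E\langle r_i,u\rangle^2\big)^2\le(h+\mu+1)\,\mathbb EQ.$$
Hence
$$\mathbb E\langle\nu,v\rangle^2=\mathbb E\operatorname{dist}(v,H_{n-1})^2\le\prod_{h=2}^n\frac{h+\mu}{h+\mu+1}=\frac{\mu+2}{n+\mu+1}.\qquad∎$$

Put $T_0=e^{n^{1/4}}$. Call a unit vector *spread* if at least $\gamma n$ of its coordinates have modulus at least $\gamma/\sqrt n$, where $\gamma>0$ is a small constant. The next two lemmas are proved in the Appendix.

**Lemma A.** Fix a unit vector $v$. With probability at least $1-e^{-cn}$, every unit vector $x$ with $Xx\in\mathbb Rv$ is spread.

**Lemma B.** If $\nu$ is as in Lemma 5 and $r$ is independent of $r_1,\dots,r_{n-1}$, then $\mathbb P(|\langle r,\nu\rangle|\le1/T)\le C/T$ for $1\le T\le T_0$.

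We interpret $\|X^{-1}v\|$ as $\infty$ when $X$ is singular.

**Lemma 6.** For every fixed unit vector $v$ and $1\le T\le T_0$,
$$\mathbb P(\|X^{-1}v\|\ge T)\le CT^{-2/3}.$$
Consequently $\mathbb E\min(\|X^{-1}v\|,T_0)^{1/2}\le C$.

*Proof.* If $\|X^{-1}v\|\ge T$, then $Xx=\alpha v$ for some unit vector $x$ and some $|\alpha|\le1/T$. Let $\nu_j$ be the normal that Lemma 5 assigns to the columns of $X$ other than $Xe_j$. Taking the inner product with $\nu_j$ gives
$$x_j\langle Xe_j,\nu_j\rangle=\alpha\langle v,\nu_j\rangle.$$
If $x$ is spread, at least $\gamma n$ of the events
$$E_j=\left\{|\langle Xe_j,\nu_j\rangle|\le\frac{\sqrt n\,|\langle v,\nu_j\rangle|}{\gamma T}\right\}$$
therefore occur. By Lemmas 5 and B,
$$\mathbb P(E_j)\le\mathbb P\big(\sqrt n\,|\langle v,\nu_j\rangle|>\gamma T^{1/3}\big)+\mathbb P\big(|\langle Xe_j,\nu_j\rangle|\le T^{-2/3}\big)\le CT^{-2/3}.$$
Lemma A and Markov's inequality for $\sum_j\mathbf 1_{E_j}$ give the tail bound, since $e^{-cn}\le T_0^{-1}$. Integrating it gives the moment bound. ∎

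**Proof of Theorem 2.** By enlarging $C$, we may assume that $n$ is large. The event in question is $\sigma_n(X_N\cdots X_1)\le e^{-sN}$. It implies that, for some $j$,
$$\|X_1^{-1}\cdots X_N^{-1}e_j\|\ge e^{sN}/\sqrt n.\tag{4.1}$$

Fix $j$ and put $w_0=e_j$. Define
$$R_i=\|X_{N+1-i}^{-1}w_{i-1}\|,\qquad w_i=X_{N+1-i}^{-1}w_{i-1}/R_i,$$
with $w_i=w_{i-1}$ if $R_i=\infty$. The left side of (4.1) is $\prod_iR_i$, and $w_{i-1}$ depends only on the matrices already used. By Lemma 6 and successive conditioning,
$$\mathbb P\Big(\max_iR_i>T_0\Big)\le CNT_0^{-2/3},\qquad\mathbb E\prod_i\min(R_i,T_0)^{1/2}\le C^N.$$
By Markov's inequality, (4.1) has probability at most $n^{1/4}C^Ne^{-sN/2}+CNT_0^{-2/3}$. Sum over the $n$ values of $j$. ∎

## 5. The range in part (2) is sharp

Let $\xi$ be standard Gaussian. For orthonormal $u,v$, the area $\|Au\wedge Av\|$ has the law of $\chi_n\chi_{n-1}/n$, with independent chi variables. So for $i<j$, the variable $\log\|B_Ne_i\wedge B_Ne_j\|$ is a sum of $N$ iid terms.

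Let $\psi$ be the digamma function. By the duplication formula, each term has variance $\psi'(n-1)=O(1/n)$ and mean
$$\psi(n-1)-\log n\le\log\Big(1-\frac1n\Big)-\frac1{2(n-1)}\le-\frac3{2n}-\frac1{n^2}.$$
Also $\sigma_1(B_N)\sigma_2(B_N)\le n\max_{i<j}\|B_Ne_i\wedge B_Ne_j\|$.

Take $N=n^6$. By Chebyshev's inequality and a union bound over pairs, with probability $1-O(1/n)$,
$$\lambda_1+\lambda_2\le-\frac3{2n}-\frac1{2n^2}+\frac{\log n}{n^6}.$$
Thus for fixed $0<a\le3/2$ and $\varepsilon>0$, we have $\mathbb P(|\lambda_1+\lambda_2|\ge a/n+\varepsilon/N)\to1$. But at $t=a/n$, the bound asserted in part (2) tends to $0$ for every fixed $c>0$. So $a>3/2$ is exactly the range in which part (2) holds.

## Appendix. Proofs of Lemmas A and B

These are condensed forms of arguments of Rudelson and Vershynin [RV1, RV2].

**Proof of Lemma A.** Let $P$ be the orthogonal projection onto $v^\perp$. Fix a unit vector $y$. Apply (F2), and apply (F1) to the sum $\langle v,Xy\rangle$ of $n^2$ independent terms. With probability at least $1-e^{-c_0n}$,
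$$\|PAy\|^2=\|Ay\|^2-\langle v,Ay\rangle^2\ge\tfrac14.$$

A non-spread unit vector is within $\gamma$ of a vector in the unit ball with at most $\gamma n$ nonzero coordinates. The set of such sparse vectors has a $\gamma$-net of size at most $(3e/\gamma^2)^{\gamma n}$. Normalizing its nonzero points gives a set $\mathcal N$ of unit vectors such that every non-spread unit vector is within $4\gamma$ of $\mathcal N$.

For small $\gamma$ we have $|\mathcal N|\le e^{c_0n/2}$. So with probability at least $1-e^{-cn}$, we have $\|A\|\le C$ and $\|PAy\|\ge\frac12$ for all $y\in\mathcal N$. Every non-spread unit vector $x$ then satisfies $\|PAx\|\ge\frac12-4C\gamma>0$. ∎

**Proof of Lemma B.** Put $\kappa=n^{1/4}$ and $\varphi(s)=\mathbb Ee^{2\pi is\xi}$. With $g$ a standard Gaussian variable, define
$$F(y)=\mathbb Ee^{-2\pi^2\langle r,y\rangle^2}=\mathbb E\prod_j\varphi(gy_j).$$
We have $|\varphi|\le e^{-(1-|\varphi|^2)/2}$ and
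$$1-|\varphi(s)|^2=\mathbb E\big[1-\cos2\pi s(\xi-\xi')\big]\ge8\,\mathbb E\operatorname{dist}(s(\xi-\xi'),\mathbb Z)^2.$$
With $b_0$ as in (F3), it follows that
$$\prod_j|\varphi(y_j)|\le\exp\Big(-c\min_{1\le z\le b_0}\operatorname{dist}(zy,\mathbb Z^n)^2\Big).\tag{A.1}$$

*A fixed spread vector.* A spread vector $x$ has at least $\gamma n/2$ coordinates with modulus between $\gamma/\sqrt n$ and $\sqrt{2/(\gamma n)}$. Hence, for a constant $c_1>0$, we have $\operatorname{dist}(sx,\mathbb Z^n)\ge c_1s$ for $0\le s\le c_1\sqrt n$. Put
$$D(x)=\inf\{s\ge c_1\sqrt n:\ \operatorname{dist}(sx,\mathbb Z^n)\le\kappa\}.$$
Then $\operatorname{dist}(sx,\mathbb Z^n)\ge\min(c_1s,\kappa)$ for $0\le s<D(x)$. For $0<T\le\min(D(x)/\kappa,T_0)$, (A.1) gives
$$F(Tx)\le\mathbb Ee^{-cg^2T^2}+e^{-c\kappa^2}+\mathbb P(|g|\ge\kappa/b_0)\le C/T.\tag{A.2}$$
Also $\mathbb P(|\langle r,x\rangle|\le1/T)\le e^{2\pi^2}F(Tx)$. So it suffices to show that, with probability at least $1-e^{-cn}$, the vector $\nu$ is spread and $D(\nu)>\kappa T_0$.

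*The random normal.* Let $M$ be the matrix with rows $r_1,\dots,r_{n-1}$, viewed as the first $n-1$ rows of $X$. By Lemma A with $v=e_n$, and by (F1), we may assume that $\nu$ is spread and $\|M\|\le C\sqrt n$.

Each point of the deterministic set
$$\mathcal Y=\{D(x)x:\ x\text{ spread},\ D(x)\le\kappa T_0\}$$
is within $\kappa$ of $\mathbb Z^n$. For each $w\in\mathbb Z^n$ within $\kappa$ of some point of $\mathcal Y$, fix one such point $y_w$. These satisfy $\frac12c_1\sqrt n\le\|w\|\le2\|y_w\|\le2\kappa T_0$.

If $D(\nu)\le\kappa T_0$, then $D(\nu)\nu$ is within $2\kappa$ of some $y_w$. Since $M\nu=0$, this forces $\|My_w/\kappa\|\le2C\sqrt n$. For fixed $w$, apply Markov's inequality to $\exp(-2\pi^2\|My_w/\kappa\|^2)$. By independence of the rows and (A.2), the probability of this event is at most
$$C^nF(y_w/\kappa)^{n-1}\le(C'\kappa/\|w\|)^{n-1}.$$

On the unit cube centered at $w$ we have $\|y\|\le C\|w\|$. The unit sphere has area at most $(C/\sqrt n)^{n-1}$. Therefore
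$$\sum_w\|w\|^{1-n}\le C^n\int_{\|y\|\le C\kappa T_0}\|y\|^{1-n}\,dy\le\kappa T_0\,(C'/\sqrt n)^{n-1}.$$
The union bound over $w$ is thus at most $\kappa T_0(Cn^{-1/4})^{n-1}\le e^{-n}$. ∎

## Credits

Splitting logarithmic growth into one-step increments and iterating exponential moments is standard, and is the framework of [K] and [N]. The potential $\Phi$ is in the spirit of Foster–Lyapunov drift arguments. Conditioning on a few tight constraints in Lemma 3 is the sample compression idea of Littlestone and Warmuth [LW]. Rank-one updates of random projections, as in Lemma 5, are also used in the sketching literature [DLLM]. The averaging over columns in Lemma 6 is the "invertibility via distance" argument of [RV1].
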